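\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\gap}{gap}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\numberwithin{equation}{section}

\title{On diverging families of representations without separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lejtreger and Lema showed that the critical exponent of a strongly separated diverging sequence of Anosov representations is asymptotic to that of a finite weighted graph. We treat arbitrary diverging sequences of representations of a finitely generated group. For every simple root, the rescaled critical exponent converges to the exponent of the limiting length function, with no separation, Anosov or discreteness hypothesis. For functionals spanned by the weights of the roots with finite limit, a finite graph computes the exponent up to an exponentially small error. For general functionals, we show that separation cannot simply be dropped, even among Anosov representations.
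\end{abstract}

\maketitle

\section{Introduction}

This article studies how the critical exponent decays along a diverging sequence of representations of a group $\Gamma$ into a semisimple Lie group $G$.

In rank one the question goes back to an example of McMullen \cite{Mc}. Dang--Mehmeti \cite{DM} and Courtois--Guilloux \cite{CG} found the leading term for degenerating Schottky groups, and Li--Matheus--Pan--Tao \cite{LMPT} obtained exponential error terms. In higher rank, Lejtreger--Lema \cite{LL} found the leading term for \emph{strongly separated} sequences, which play a uniform ping-pong adapted to a fixed coding of $\Gamma$. We ask what remains true when no ping-pong is given.

\subsection{The setup}

Let $\Gamma$ have a finite symmetric generating set $S$ with word length $|\cdot|$. Except in Theorem \ref{thm:half}, $\Gamma$ is infinite and not virtually cyclic. Let $G$ be a connected semisimple real algebraic group without compact factors, with simple roots $\Pi$ and Cartan and Jordan projections $\kappa,\lambda:G\to\mathfrak a^+$. Let $\omega_\alpha$ be the fundamental weights, normalized as in \eqref{eq:tits}. For $\varphi\in\mathfrak a^*$ write
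$$\varphi=\sum_{\alpha\in\Pi}\varphi_\alpha\omega_\alpha,\qquad |\varphi|=\sum_{\alpha\in\Pi}|\varphi_\alpha|.$$
For $\Theta\subset\Pi$, let $\mathfrak a_\Theta^*$ be the span of the $\omega_\alpha$ with $\alpha\in\Theta$. A representation $\rho$ is \emph{$\Theta$-Anosov} if there are $\delta,K>0$ with $\alpha(\kappa(\rho(\gamma)))\geq\delta|\gamma|-K$ for all $\gamma\in\Gamma$ and $\alpha\in\Theta$.

For any function $L:\Gamma\to\RR$ put
$$h(L)=\inf\Big\{s>0:\sum_{\gamma\in\Gamma}e^{-sL(\gamma)}<\infty\Big\}\in[0,\infty].$$
The \emph{critical exponent} of $\rho$ is $h_\rho(\varphi)=h(\varphi\circ\kappa\circ\rho)$.

We consider representations $\rho_n:\Gamma\to G$ and scales $t_n\to\infty$ such that
\begin{equation}\label{eq:limit}
\kappa_\infty(\gamma)=\lim_{n\to\infty}\kappa(\rho_n(\gamma))/t_n\quad\text{exists for every }\gamma\in\Gamma.
\end{equation}
Every unbounded sequence has a subsequence of this kind, with $t_n=\max_{x\in S}\|\kappa(\rho_n(x))\|$. Set
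$$h_\infty(\varphi)=h(\varphi\circ\kappa_\infty),\qquad
\Theta_\infty=\{\alpha\in\Pi:\alpha(\kappa_\infty(\gamma))\to\infty\text{ as }|\gamma|\to\infty\}.$$

If $\Gamma$ is hyperbolic, it has a \emph{strong Markov structure} $\mathcal G$ \cite{GH}. This is a finite directed graph with edges labeled by $S$, in which every vertex can be reached from a base vertex $*$. The paths from $*$ spell geodesic words and correspond bijectively to the elements of $\Gamma$. We write $x_i$ for the label of an edge $e_i$ and multiply from left to right, so our labels are the inverses of those in \cite{LL}.

A \emph{weight} is a real function $\psi$ on the paths of some length $k$. These paths are the vertices of a finite graph, with an arrow $e_1\dots e_k\to e_2\dots e_{k+1}$ for each path of length $k+1$. Let $m(\psi)$ be the least average of $\psi$ along a cycle of this graph. Let $M_\psi(s)$ be its adjacency matrix with each row multiplied by $e^{-s\psi}$. If $m(\psi)>0$, there is a unique $s=h(\psi)>0$ for which $M_\psi(s)$ has spectral radius one.

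\begin{defi*}
The \emph{$k$-step Cartan potential} of $\rho$ is
$$C_k(e_1\dots e_k)=\kappa(\rho(x_1\cdots x_k))-\kappa(\rho(x_2\cdots x_k)).$$
The \emph{$k$-step Cartan exponent} is $h^{(k)}_\rho(\varphi)=h(\varphi\circ C_k)$. Using $\kappa_\infty$ in place of $\kappa\circ\rho$ defines $h^{(k)}_\infty(\varphi)$.
\end{defi*}

For $k=1$ this is the approximating exponent $h^\kappa_\rho(\varphi)$ of \cite{LL}. Their main theorem \cite[Theorems 1.1 and 4.7]{LL} concerns $\varepsilon_n$-strongly separated representations $\rho_n$ with
$$\min_{x\in S}\varphi(\kappa(\rho_n(x)))\big/\log(1/\sin\varepsilon_n)\to\infty.$$
It states that $h_{\rho_n}(\varphi)/h^{(1)}_{\rho_n}(\varphi)\to1$.

\subsection{Main results}

Our first theorem assumes nothing about the representations.

\begin{thm}\label{thm:main}
Let $(\rho_n)$ be any sequence satisfying \eqref{eq:limit}. Then
$$\lim_{n\to\infty}t_n\,h_{\rho_n}(\varphi)=h_\infty(\varphi)\in(0,\infty]$$
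in each of the following cases:
\begin{enumerate}
\item $\varphi$ is a simple root;
\item $\varphi_\alpha\leq0$ for all $\alpha\notin\Theta_\infty$, for instance $\varphi\in\mathfrak a^*_{\Theta_\infty}$.
\end{enumerate}
A simple root has a finite limit exactly when it belongs to $\Theta_\infty$. If $\Theta_\infty\neq\emptyset$, then $\Gamma$ is virtually free and $\rho_n$ is $\Theta_\infty$-Anosov for all large $n$.
\end{thm}

The limit depends only on the limiting marked length spectrum (Remark \ref{rmk:spectrum}). In this sense the rescaled simple root exponents extend continuously to the whole boundary of Parreau's compactification \cite{Pa}.

The next theorem recovers a finite graph, for every choice of coding. By Theorem \ref{thm:main}, its hypothesis only says that the relevant exponents are $O(1/t_n)$.

\begin{thm}\label{thm:graph}
Let $(\rho_n)$ satisfy \eqref{eq:limit}, let $\varphi\in\mathfrak a^*_{\Theta_\infty}$ have $h_\infty(\varphi)<\infty$, and let $\mathcal G$ be any strong Markov structure. There are $\delta,k_0,n_0>0$ such that, for $k\geq k_0$ and $n\geq n_0$,
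$$\left|\frac{h^{(k)}_{\rho_n}(\varphi)}{h_{\rho_n}(\varphi)}-1\right|\leq e^{-\delta kt_n}
\qquad\text{and}\qquad h_\infty(\varphi)=h^{(k)}_\infty(\varphi).$$
Moreover, as $n,n'\to\infty$,
$$d^\varphi_{Th}(\rho_n,\rho_{n'}):=\log\sup_\gamma\frac{h_{\rho_{n'}}(\varphi)\,\varphi(\lambda(\rho_{n'}(\gamma)))}{h_{\rho_n}(\varphi)\,\varphi(\lambda(\rho_n(\gamma)))}\longrightarrow0,$$
where $\gamma$ ranges over the elements of infinite order.
\end{thm}

For comparison, the estimates of \cite{LL} give at best a relative error $O(1/t_n)$, and show that the Thurston distance is bounded. For meromorphic families, and for rays in Fock--Goncharov coordinates, Theorem \ref{thm:graph} yields a convergent expansion to all orders (Corollary \ref{coro:rays}).

The theorem of \cite{LL} also allows the generators to grow at different scales. For that situation we give a criterion made of finitely many inequalities. Put
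$$c_\alpha(x,y)=\omega_\alpha\big(\kappa(\rho(x))+\kappa(\rho(y))-\kappa(\rho(xy))\big).$$

\begin{thm}\label{thm:local}
Let $\Gamma$ be hyperbolic, $\rho:\Gamma\to G$ a representation and $T\geq5$. Suppose that
$$\alpha(\kappa(\rho(y)))\geq c_\alpha(x,y)+c_\alpha(y,z)+T$$
for every $\alpha\in\Theta$ and every path in $\mathcal G$ with labels $x,y,z$. Then $\rho$ is $\Theta$-Anosov. For $\varphi\in\mathfrak a_\Theta^*$ and $k\geq2$,
$$\left|\frac{h^{(k)}_\rho(\varphi)}{h_\rho(\varphi)}-1\right|\leq\frac{4|\varphi|\,e^{-(k-1)(T-1)}}{m(\varphi\circ C_k)},$$
provided that the denominator on the right exceeds the numerator.
\end{thm}

An $\varepsilon$-strongly separated representation satisfies these inequalities with
$$T=\min_{\alpha\in\Theta,\,x\in S}\alpha(\kappa(\rho(x)))-8\log(1/\sin\varepsilon).$$
When this number is less than $5$, Proposition \ref{prop:alleps} still gives an estimate independent of $\varepsilon$. It implies the asymptotic formula of \cite{LL} in all cases.

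One would like Theorem \ref{thm:main} to hold for all $\Theta$-Anosov sequences and all $\varphi\in\mathfrak a_\Theta^*$. This is false.

\begin{thm}\label{thm:counter}
For every $R>1$ there are $\{\alpha_1\}$-Anosov representations $\rho_n:F_2\to SL_6(\RR)$ satisfying \eqref{eq:limit} such that, for the standard coding and every $k\geq1$,
$$\lim_n t_nh^{(k)}_{\rho_n}(\omega_1)=h_\infty(\omega_1)\in(0,\infty),\qquad
\liminf_n t_nh_{\rho_n}(\omega_1)\geq R\,h_\infty(\omega_1).$$
\end{thm}

Finally, the Anosov hypothesis can be left out of Theorem \ref{thm:main} because of the following result.

\begin{thm}\label{thm:half}
Let $\Gamma$ be finitely generated, $\rho:\Gamma\to G$ a representation and $\alpha\in\Pi$. Suppose that $h_\rho(\alpha)<1/2$, or that $h_\rho(\alpha)<1$ and $\alpha(\lambda(\rho(\gamma)))>0$ for all $\gamma$ of infinite order. Then $\rho$ is $\{\alpha\}$-Anosov and $\Gamma$ is virtually free.
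\end{thm}

A cyclic unipotent subgroup of $SL_2(\RR)$ shows that $1/2$ is optimal. In rank one this theorem is due to Liu--Wang \cite{LW} and Hou \cite{Ho}, who treat all proper CAT$(-1)$ spaces.

One case stays open. When $\alpha\notin\Theta_\infty$, we prove that $t_nh_{\rho_n}(\alpha)\to\infty$, but we do not determine the rate in general.

\subsection{Organization of the paper}

Section \ref{sec:linear} contains the linear algebra. Section \ref{sec:symbolic} uses codings to prove Theorems \ref{thm:local} and \ref{thm:half}. Section \ref{sec:proof} proves Theorems \ref{thm:main} and \ref{thm:graph}. Section \ref{sec:examples} treats explicit families, including that of Theorem \ref{thm:counter}.

\section{Cancellation in products of matrices}\label{sec:linear}

In this section we measure how far the operator norm is from being multiplicative.

\subsection{Products of three matrices}

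For invertible complex matrices, with singular values $\sigma_1\geq\sigma_2\geq\dots$, define
$$\gap(A)=\log\frac{\sigma_1(A)}{\sigma_2(A)}=\log\frac{\|A\|^2}{\|\Lambda^2A\|},\qquad c(A,B)=\log\frac{\|A\|\|B\|}{\|AB\|},$$
$$\Delta(A,B,A')=\log\frac{\|ABA'\|\,\|B\|}{\|AB\|\,\|BA'\|}.$$
The definitions and the submultiplicativity of $\|\Lambda^2\cdot\|$ give
\begin{gather}
\Delta(A,B,A')=c(B,A')-c(AB,A')=c(A,B)-c(A,BA'),\label{eq:delta}\\
\gap(AB)\geq\gap(A)+\gap(B)-2c(A,B).\label{eq:gap}
\end{gather}

\begin{lemma}\label{lem:three}
$|e^{\Delta(A,B,A')}-1|\leq3\,e^{c(A,B)+c(B,A')-\gap(B)}$.
\end{lemma}

\begin{proof}
Scale the three matrices to have norm one. Choose $B_0$ of rank one and norm one with $\|B-B_0\|=\sigma_2(B)$. Then $\|AB_0A'\|=\|AB_0\|\|B_0A'\|$. These three norms are at most one, and each changes by at most $\sigma_2(B)$ when $B$ replaces $B_0$. Hence $\big|\|ABA'\|-\|AB\|\|BA'\|\big|\leq3\sigma_2(B)$. Divide by $\|AB\|\|BA'\|$.
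\end{proof}

\subsection{Long products}

The next lemma is a form of the avalanche principle of Goldstein--Schlag \cite{GS}; see \cite{DK} for higher dimensions. We include a proof, since we need to allow factors of very different sizes.

\begin{lemma}\label{lem:avalanche}
Given $A_1,\dots,A_N$, put $c_i=c(A_i,A_{i+1})$ and $A_{i,j}=A_i\cdots A_j$. Let $T\geq5$, and suppose that $\gap(A_i)\geq c_{i-1}+c_i+T$ for $1<i<N$. Then:
\begin{enumerate}
\item $|c(A_{i,j},A_{j+1,l})-c_j|\leq1/2$ for $i\leq j<l$;
\item $\gap(A_{i,j})\geq c_{i-1}+c_j+(j-i+1)(T-1)+1$ for $1<i\leq j<N$;
\item $|\Delta(A_1,A_{2,k},A_{k+1,N})|\leq4e^{-(k-1)(T-1)}$ for $2\leq k<N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $l-i$. By \eqref{eq:delta},
$$c(A_{i,j},A_{j+1,l})=c_j-\Delta(A_{i,j-1},A_j,A_{j+1,l})-\Delta(A_j,A_{j+1},A_{j+2,l}),$$
where a term containing an empty product is zero. By Lemma \ref{lem:three} and the induction hypothesis, each remaining term satisfies $|e^\Delta-1|\leq3e^{1-T}<1/15$. So $|\Delta|<1/4$, which proves (1).

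By \eqref{eq:gap} and (1),
$$\gap(A_{i,j})\geq\sum_{l=i}^j\gap(A_l)-\sum_{l=i}^{j-1}(2c_l+1),$$
which gives (2). For the triple in (3), Lemma \ref{lem:three} together with (1) and (2) gives $|e^\Delta-1|\leq3e^{-(k-1)(T-1)}<1/15$. This implies (3).
\end{proof}

Let $\eta:\Gamma\to GL_d(\CC)$ be a representation. We write $\gap_\eta$, $c_\eta$ and $\Delta_\eta$ for the above functions evaluated on images under $\eta$. Put $\mu=\max_{x\in S}\log(\|\eta(x)\|\|\eta(x)^{-1}\|)$. For $x\in S$, both $c_\eta(x,\cdot)$ and $c_\eta(\cdot,x)$ take values in $[0,\mu]$. So adding a letter at either end of $\gamma$ changes $\gap_\eta(\gamma)$ by at most $2\mu$. By \eqref{eq:delta}, adding a letter to the left of $u$ or to the right of $v$ changes $c_\eta(u,v)$ by at most $\mu$.

For letters $x_i\in S$ write $x_{[i,j)}=x_i\cdots x_{j-1}$. Telescoping in both indices gives
\begin{equation}\label{eq:telescope}
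c_\eta(x_{[-p,0)},x_{[0,q)})=-\sum_{0\leq i<p}\ \sum_{0\leq j<q}\Delta_\eta(x_{-i-1},x_{[-i,j)},x_j).
\end{equation}
Call a pair $(u,v)\in\Gamma^2$ \emph{geodesic} if $|uv|=|u|+|v|$.

\begin{coro}\label{coro:blocks}
Let $l\geq1$ and $T\geq5$. Suppose that $c_\eta\leq D$ on geodesic pairs with $|u|=|v|=l$, and that $\gap_\eta(\gamma)\geq2D+T$ when $|\gamma|=l$. Then, for all geodesic pairs $(u,v)$ and all $\gamma$,
$$c_\eta(u,v)\leq D+\tfrac12+2l\mu,\qquad \gap_\eta(\gamma)\geq(T-1)(|\gamma|/l-3)-6l\mu.$$
\end{coro}

\begin{proof}
Delete fewer than $l$ letters from each outer end of a geodesic word for $uv$, so that both parts split into blocks of length $l$. Then apply Lemma \ref{lem:avalanche}(1). For the second bound, split $\gamma$ into blocks and apply Lemma \ref{lem:avalanche}(2) to the interior ones. These omit fewer than $3l$ letters.
\end{proof}

\subsection{Fundamental representations}

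For each $\alpha\in\Pi$ there is an irreducible representation $\tau_\alpha$ of $G$ on a Euclidean space $V_\alpha$ such that
\begin{equation}\label{eq:tits}
\log\|\tau_\alpha(g)\|=\omega_\alpha(\kappa(g)),\qquad\gap(\tau_\alpha(g))=\alpha(\kappa(g)).
\end{equation}
Here $\omega_\alpha$ is a positive multiple of the usual fundamental weight. For $\alpha\in\Theta$, the highest weight line defines an equivariant map from the flag manifold $\mathcal F_\Theta$ to $\mathbb P(V_\alpha)$. See \cite[Chapter 6]{BQ} and \cite[Section 3]{GGKW}.

Distinct simple roots have non-positive inner product. So if $\varphi=\alpha$ is a simple root, then $\varphi_\beta\leq0$ for all $\beta\neq\alpha$.

\section{Symbolic dynamics and applications}\label{sec:symbolic}

In this section we apply these estimates to a single representation.

\subsection{Critical exponents via finite graphs}

Given a weight $\psi$ and a path $e_1\dots e_N$, write $\Sigma\psi=\sum_{i=1}^{N-k+1}\psi(e_i\dots e_{i+k-1})$. The following comparison is the argument of \cite[Proposition 4.6]{LL}, for a general weight.

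\begin{lemma}\label{lem:compare}
Let $L:\Gamma\to\RR$ and $0\leq E<m(\psi)$. Suppose that $|L(x_1\cdots x_N)-\Sigma\psi|\leq EN+O(1)$ on all paths. Then $|h(\psi)/h(L)-1|\leq E/m(\psi)$.
\end{lemma}

\begin{proof}
Removing cycles from a path shows that $\Sigma\psi\geq m(\psi)N-O(1)$. So, up to additive constants, $L$ lies between $(1-E/m(\psi))\Sigma\psi$ and $(1+E/m(\psi))\Sigma\psi$. Every vertex can be reached from $*$. Hence the sum of $e^{-s\Sigma\psi}$ over the paths from $*$ converges exactly when $M_\psi(s)$ has spectral radius less than one, that is, when $s>h(\psi)$. Compare the two series.
\end{proof}

Write $\Delta_\alpha=\Delta_{\tau_\alpha\circ\rho}$. For a path of length $N\geq k$,
\begin{multline}\label{eq:error}
\omega_\alpha\big(\kappa(\rho(x_1\cdots x_N))-\kappa(\rho(x_2\cdots x_N))-C_k(e_1\dots e_k)\big)\\
=\Delta_\alpha(x_1,\,x_2\cdots x_k,\,x_{k+1}\cdots x_N).
\end{multline}
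Suppose that the right side is bounded in absolute value by $E'$ for all paths and all $\alpha\in\Theta$, and let $\varphi\in\mathfrak a_\Theta^*$. Summing over the suffixes of a path gives the inequality required in Lemma \ref{lem:compare}, for $L=\varphi\circ\kappa\circ\rho$, $\psi=\varphi\circ C_k$ and $E=|\varphi|E'$.

\begin{proof}[Proof of Theorem \ref{thm:local}]
By \eqref{eq:tits}, Lemma \ref{lem:avalanche} applies to $A_i=\tau_\alpha(\rho(x_i))$ along every path. Item (2) shows that $\rho$ is $\Theta$-Anosov. Item (3) bounds \eqref{eq:error}, and Lemma \ref{lem:compare} gives the estimate.
\end{proof}

We now compare this with strong separation. Let $\rho$ be $\varepsilon$-strongly separated in the sense of \cite[Definition 4.1]{LL}. Then there are non-empty open sets $M_v\subset\mathcal F_\Theta$, indexed by the vertices, with the following properties. For each edge $v\to v'$ with label $x$ we have $\rho(x)M_{v'}\subset M_v$. Moreover, for $\alpha\in\Theta$ and $g=\tau_\alpha(\rho(x))$:
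\begin{itemize}
\item $g$ is proximal, and its attracting line $g_+$ makes an angle greater than $2\varepsilon$ with its repelling hyperplane $g_-$;
\item $g$ maps $U^-(g)=\{\xi:\angle(\xi,g_-)\geq\varepsilon\}$ into the $\varepsilon$-ball around $g_+$;
\item the image of $M_{v'}$ in $\mathbb P(V_\alpha)$ lies in $U^-(g)$.
\end{itemize}
By \cite[Corollary 2.7]{LL}, every unit vector $\xi$ in $U^-(g)$ satisfies
\begin{equation}\label{eq:LL}
\sin^2(\varepsilon)\,\|g\|\leq\|g\xi\|\leq\|g\|.
\end{equation}
Applying this twice gives $c_\alpha(x,y)\leq4\log(1/\sin\varepsilon)$ for consecutive labels. This yields the value of $T$ stated in the introduction.

Choose a flag $f_v\in M_v$ for each vertex, and let $\varphi\in\mathfrak a_\Theta^*$. To a path with labels $x,y$ ending at $v$, assign the weight
$$\psi=\sum_{\alpha\in\Theta}\varphi_\alpha\log\|\tau_\alpha(\rho(x))\xi_\alpha\|,$$
where $\xi_\alpha\in V_\alpha$ is a unit vector representing $\rho(y)f_v$. Sampling in this way follows \cite{Mc}.

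\begin{prop}\label{prop:alleps}
For every $\varepsilon$, if $m(\psi)>|\varphi|\log9$, then
$$|h(\psi)/h_\rho(\varphi)-1|\leq|\varphi|\log9\,/\,m(\psi).$$
\end{prop}

\begin{proof}
Let $g=\tau_\alpha(\rho(x))$ have spectral radius $r$, and let $\xi$ be a unit vector representing a flag in $\rho(y)M_v$. Then
$$\|g\xi\|=r\,\frac{\sin\angle(\xi,g_-)}{\sin\angle(g\xi,g_-)}.$$
Both angles are at least $\varepsilon$. Each varies by at most $2\varepsilon$, because $\xi$ and $g\xi$ stay in balls of radius $\varepsilon$. So each sine varies by a factor at most $3$, and $\log\|g\xi\|$ varies by at most $\log9$.

Let $\psi_\alpha$ be the weight defined by $\omega_\alpha$. For a path of length $N$ ending at $v$ and a unit vector $\xi$ representing a flag in $M_v$, it follows that
$$\big|\log\|\tau_\alpha(\rho(x_1\cdots x_N))\xi\|-\Sigma\psi_\alpha\big|\leq N\log9+O(1).$$
Since $M_v$ is open and $\tau_\alpha$ is irreducible, finitely many such $\xi$ span $V_\alpha$. So the same bound holds for the operator norm. Apply Lemma \ref{lem:compare}.
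\end{proof}

By \eqref{eq:LL}, $|\psi-\varphi\circ C_1|\leq2|\varphi|\log(1/\sin\varepsilon)$. Under the hypothesis of \cite{LL} we therefore have $m(\psi)\to\infty$ and $h(\psi)/h^{(1)}_{\rho_n}(\varphi)\to1$, which recovers their formula.

\subsection{Small critical exponents}

The use of a lexicographically largest ray below is borrowed from Crochemore and Perrin's proof of the critical factorization theorem \cite{CP}.

\begin{proof}[Proof of Theorem \ref{thm:half}]
Let $\eta=\tau_\alpha\circ\rho$, and drop it from the notation. By hypothesis,
\begin{equation}\label{eq:summable}
\sum_{\gamma\in\Gamma}e^{-\gap(\gamma)}<\infty.
\end{equation}

\textbf{Step 1:} \emph{Elements of infinite order are proximal.} This needs proof only when $h_\rho(\alpha)<1/2$. Let $A$ be a non-proximal matrix, scaled to have spectral radius one. Let $r$ be the largest size of a Jordan block with eigenvalue of modulus one, so that $\|A^j\|\asymp j^{r-1}$. If $r=1$, then $\|\Lambda^2A^j\|\geq1$. If $r\geq2$, the exterior square of that block contains a block of size $2r-3$, so $\|\Lambda^2A^j\|\gtrsim j^{2r-4}$. In both cases $\gap(A^j)\leq2\log j+O(1)$. A non-proximal element of infinite order would thus force $h_\rho(\alpha)\geq1/2$.

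\textbf{Step 2:} \emph{A limit function.} Order $S$. Call a word \emph{normal} if it is the lexicographically first geodesic word for its element. Subwords of normal words are normal. Let $X\subset S^\ZZ$ be the compact, shift-invariant set of sequences whose finite subwords are all normal. For $x\in X$ put
$$\theta_{i,j}(x)=\exp\big(-c(x_{[-i,0)},x_{[0,j)})\big).$$
By \eqref{eq:delta} and Lemma \ref{lem:three},
$$|\theta_{i+1,j}-\theta_{i,j}|\leq3e^{\mu-\gap(x_{[-i,0)})},\qquad
|\theta_{i,j+1}-\theta_{i,j}|\leq3e^{\mu-\gap(x_{[0,j)})}.$$
By \eqref{eq:summable}, $\theta_{i,j}$ converges uniformly as $i,j\to\infty$ to a continuous function $\theta\geq0$. Its zero set $Z$ is closed. It is also shift-invariant, since moving one letter from $v$ to $u$ changes $c(u,v)$ by a bounded amount.

\textbf{Step 3:} \emph{Every $x\in Z$ satisfies $x_{[-p,0)}=x_{[0,p)}$ for some $p\geq1$.} For $y,z\in S$ we have $|\Delta(y,\gamma,z)|\leq\mu$. So Lemma \ref{lem:three} gives $|\Delta(y,\gamma,z)|\leq3e^{3\mu-\gap(\gamma)}$. If the elements $x_{[-i,j)}$ with $i,j\geq0$ were pairwise distinct, then \eqref{eq:telescope} and \eqref{eq:summable} would give $\theta(x)>0$. So two of them coincide, and being normal they coincide as words. Thus $x_{[-i,j)}=x_{[-i-p,j-p)}$ for some $i\geq0$ and $1\leq p\leq j$. In particular $x_l=x_{l-p}$ for $0\leq l<p$.

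\textbf{Step 4:} \emph{$Z$ is empty.} Otherwise, choose $x\in Z$ whose forward ray $x_0x_1\dots$ is lexicographically largest. By Step 3 this ray has the form $wy$, where the non-empty word $w$ also precedes it in $x$. Both $wwy$ and $y$ are forward rays of points of $Z$. So $wwy\leq wy$ and $y\leq wy$. The first inequality gives $wy\leq y$, hence $y=wy$.

It follows that the periodic sequence $\dots www\dots$ lies in $Z$. But $w$ has infinite order, because its powers are normal. So it is proximal, and $c(w^j,w^j)$ is bounded. This is a contradiction.

\textbf{Step 5:} \emph{Conclusion.} Now $\theta$ has a positive minimum. By uniform convergence, there is $D$ with $c(u,v)\leq D$ whenever the word $uv$ occurs in a point of $X$. (If $u$ or $v$ is short, the bound is trivial.) By \eqref{eq:summable} we can choose $l$ with $\gap(\gamma)\geq2D+5$ for $|\gamma|=l$.

By compactness there is $r$ with the following property: a word of length $2l$ that extends by $r$ letters on each side to a normal word occurs in a point of $X$. Given $\gamma$, delete $r$ letters from each end of its normal word, and cut the rest into blocks of length $l$, discarding the remainder. Lemma \ref{lem:avalanche}(2) gives $\gap(\gamma)\geq4|\gamma|/l-O(1)$. So $\rho$ is $\{\alpha\}$-Anosov.

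Consequently $\Gamma$ is hyperbolic and $\partial\Gamma$ embeds in $\mathbb P(V_\alpha)$ \cite{KLP,BPS}. The image has Hausdorff dimension at most $h_\rho(\alpha)<1$ \cite{PSW,GMT}, so it is totally disconnected. A hyperbolic group with totally disconnected boundary is virtually free \cite{GH}.
\end{proof}

\section{Divergence and its consequences}\label{sec:proof}

In this section we pass to a limit representation over an ultrametric field, as in \cite{Pa}, and transfer estimates back to the sequence.

\subsection{The limit representation}

Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. ``Almost all $n$'' means all $n$ in some member of $\mathcal U$. Let $\KK$ be the ring of complex sequences $z=(z_n)$ with $|z|:=\lim_{\mathcal U}|z_n|^{1/t_n}<\infty$, modulo those with $|z|=0$. This is an algebraically closed field of characteristic zero, with a non-trivial ultrametric absolute value.

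The norm of a matrix over $\KK$ is the largest absolute value of an entry, so $\|A\|=\lim_{\mathcal U}\|A_n\|^{1/t_n}$. We define $\gap$, $c$ and $\Delta$ over $\KK$ by the formulas in terms of norms. The identities \eqref{eq:delta} and \eqref{eq:telescope} remain valid. Applying Lemma \ref{lem:three} to representing sequences gives
\begin{equation}\label{eq:ultra}
\gap(B)>c(A,B)+c(B,A')\quad\Longrightarrow\quad\Delta(A,B,A')=0\quad\text{over }\KK.
\end{equation}

A sequence $\eta_n:\Gamma\to GL_d(\CC)$ with $\lim_{\mathcal U}\|\eta_n(x)\|^{1/t_n}<\infty$ for all $x\in S$ has a \emph{limit} $\eta:\Gamma\to GL_d(\KK)$. We say that two representations $\eta,\eta'$ over $\KK$ \emph{agree to radius $r$} if $\|\eta(\gamma)\|=\|\eta'(\gamma)\|$ and $\|\Lambda^2\eta(\gamma)\|=\|\Lambda^2\eta'(\gamma)\|$ whenever $|\gamma|\leq r$. A function on $\Gamma$ is \emph{proper} if it tends to $+\infty$ as $|\gamma|\to\infty$.

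\begin{lemma}\label{lem:robust}
Let $\eta:\Gamma\to GL_d(\KK)$ be such that $\gap_\eta$ is proper. There are $r,\delta,K>0$, depending only on the functions $\|\eta\|$ and $\gap_\eta$, with the following property. If the limit of $(\eta_n')$ agrees with $\eta$ to radius $r$, then for almost all $n$,
\begin{equation}\label{eq:uniform}
c_{\eta_n'}(u,v)\leq Kt_n,\qquad\gap_{\eta_n'}(\gamma)\geq(\delta|\gamma|-K)t_n
\end{equation}
for all geodesic pairs $(u,v)$ and all $\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:ultra} there is $r_0$ such that $\Delta_\eta(x,\gamma,y)=0$ for $x,y\in S$ and $|\gamma|\geq r_0$. For a geodesic word, the sum \eqref{eq:telescope} then has at most $r_0^2$ non-zero terms, and these are bounded. So there is $D$ with $c_\eta\leq D$ on all geodesic pairs.

Choose $l$ such that $\gap_\eta(\gamma)\geq2D+4$ for $|\gamma|=l$, and put $r=2l$. For almost all $n$, Corollary \ref{coro:blocks} applies to $\eta_n'$ with $(D+1)t_n$ in place of $D$, with $T=t_n$, and with $\mu=O(t_n)$.
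\end{proof}

Write $\eta$ in block triangular form with irreducible diagonal blocks, and let $\eta^{ss}$ be the block diagonal part.

\begin{lemma}\label{lem:conjugate}
Let $(\eta_n)$ have limit $\eta$. For every $r$ there are $q_n\in GL_d(\CC)$, with $\log\|q_n^{\pm1}\|=O(t_n)$, such that the limit of $(q_n\eta_nq_n^{-1})$ agrees with $\eta^{ss}$ to radius $r$.
\end{lemma}

\begin{proof}
For $z\in\KK^*$, a diagonal conjugation multiplies the block in position $(i,j)$ by $z^{j-i}$. As $|z|\to0$ these conjugates tend to $\eta^{ss}$. An ultrametric norm is locally constant away from zero, so some conjugate agrees with $\eta^{ss}$ to radius $r$. Lift the conjugating matrix to a sequence.
\end{proof}

Such a conjugation changes $\log\|\eta_n\|$ and $\gap_{\eta_n}$ by $O(t_n)$, uniformly on $\Gamma$.

\subsection{A lower bound for the exponent}

We use an inequality of Morris \cite[Theorem 1.2 of the arXiv version]{Mo}. For a finite family $(A_y)$ of real $q\times q$ matrices and $0<p\leq1$, put $Z_m=\sum\|A_{y_1}\cdots A_{y_m}\|^p$. Then
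\begin{equation}\label{eq:morris}
Z_q\leq q^{q+3}\,Z_1^{q-1}\,\inf_{m\geq1}Z_m^{1/m}.
\end{equation}
It is essential that the constant stays bounded as $p\to0$.

\begin{prop}\label{prop:lower}
Let $\Gamma$ be virtually free. Let $(\eta_{j,n})_n$ be finitely many sequences with limits $\eta_j$, and let $\nu_j\in\RR$. Put
$$L_n=\frac1{t_n}\sum_j\nu_j\log\|\eta_{j,n}\|,\qquad L^{ss}=\sum_j\nu_j\log\|\eta_j^{ss}\|.$$
Then $h(L^{ss})\leq\lim_{\mathcal U}h(L_n)$.
\end{prop}

\begin{proof}
Let $F$ be a normal free subgroup of finite index, and let $a,b$ be distinct elements of a basis of $F$. Fix $s>\lim_{\mathcal U}h(L_n)$. Let $W\subset F$ be a non-empty finite set on which $L^{ss}\leq R$. We will show that
\begin{equation}\label{eq:count}
\#W\leq Ke^{sR}.
\end{equation}
Here and below, $K$ denotes various constants independent of $W$ and $R$. Multiplication by a fixed element changes $L^{ss}$ by a bounded amount, so \eqref{eq:count} implies $h(L^{ss})\leq s$.

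\textbf{Step 1:} \emph{Connecting words.} Let $F^+$ be the set of reduced words that begin and end with $a$. Concatenations of such words are reduced, and $F^+$ generates $F$ as a group.

The representation $\Psi=\bigotimes_j\eta_j^{ss}|_F$ is semisimple. This follows from Clifford's theorem and from Chevalley's theorem that tensor products of semisimple representations are semisimple in characteristic zero. Let $\Psi_i$ be its irreducible summands, so that $\|\Psi\|\asymp\max_i\|\Psi_i\|$.

By Cayley--Hamilton, the span of $\Psi_i(F^+)$ contains $\Psi_i(F)$. By Burnside's theorem it is the full matrix algebra. Choose a finite set $J\subset F^+$ whose image spans this algebra for every $i$. Expressing the elementary matrices in terms of $\Psi_i(J)$ gives
\begin{equation}\label{eq:connect}
\max_{f\in J}\|A\Psi_i(f)B\|\geq K^{-1}\|A\|\|B\|\quad\text{for all matrices }A,B.
\end{equation}
This is the quasi-multiplicativity argument of Feng \cite{Fe}.

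\textbf{Step 2:} \emph{A prefix code.} Multiply each element of $W$ by $a$ or $ab$ on the left, and by $a$ or $ba$ on the right, so that it lands in $F^+$. The resulting set $W'$ has at least $\#W/4$ elements.

Consider the rooted tree of all prefixes of the words $wa$ and $wba$, for $w\in W'$. It branches at every $w\in W'$, so it has more than $\#W'$ leaves. The leaves belong to $F^+$, and none is a prefix of another. By the pigeonhole principle there are an index $i$ and a set $P$ of leaves with $\#P\geq\#W/K$, on which
$$L^{ss}\leq R+K\qquad\text{and}\qquad\|\Psi\|\leq K\|\Psi_i\|.$$

Let $q=2\dim\Psi$. Applying \eqref{eq:connect} repeatedly, we find for all $w_1,\dots,w_q\in P$ some $f_1,\dots,f_q\in J$ with
\begin{equation}\label{eq:qfold}
\|\Psi(w_1f_1\cdots w_qf_q)\|\geq K^{-1}\prod_{l=1}^q\|\Psi(w_lf_l)\|.
\end{equation}

\textbf{Step 3:} \emph{Return to the sequence.} Conjugation does not change $h(L_n)$. By Lemma \ref{lem:conjugate}, we may therefore assume that each $\eta_j$ agrees with $\eta_j^{ss}$ on a ball containing all products of at most $q$ elements of $PJ$.

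Let $\Phi_n=\bigotimes_j\eta_{j,n}$. For $y=(w,f)\in P\times J$ put $A_y=\Phi_n(wf)/\|\Phi_n(wf)\|$, viewed as a real $q\times q$ matrix. Let $\nu=1+\max|\nu_j|$ and $p=s\nu/t_n$. Then $Z_1=\#P\,\#J$. For almost all $n$, \eqref{eq:qfold} gives $Z_q\geq(\#P)^q/K$. By \eqref{eq:morris},
$$Z_m\geq(\#P/K)^m\quad\text{for all }m.$$

Let $\gamma=w_1f_1\cdots w_mf_m$. Each norm $\|\eta_{j,n}\|$ is submultiplicative, and their product is $\|\Phi_n\|$. Hence
$$L_n(\gamma)\leq\sum_{l=1}^mL_n(w_lf_l)-\frac{\nu}{t_n}\log\|A_{y_1}\cdots A_{y_m}\|.$$
Since $P$ is a prefix code, $\gamma$ and $f_1,\dots,f_m$ determine $w_1,\dots,w_m$. So, for almost all $n$ and for all $m$,
$$\sum_{\gamma\in\Gamma}e^{-sL_n(\gamma)}\geq(\#J)^{-m}e^{-sm(R+K)}Z_m\geq\big(\#W\,e^{-sR}/K\big)^m.$$
The left side is finite for almost all $n$. Letting $m\to\infty$ proves \eqref{eq:count}.
\end{proof}

\subsection{Arbitrary diverging sequences}

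Let $(\rho_n)$ satisfy \eqref{eq:limit}. Put $\eta_{\alpha,n}=\tau_\alpha\circ\rho_n$, with limit $\eta_\alpha$. By \eqref{eq:tits}, $\log\|\eta_\alpha\|=\omega_\alpha\circ\kappa_\infty$ and $\gap_{\eta_\alpha}=\alpha\circ\kappa_\infty$.

For $\alpha\in\Theta_\infty$, Lemma \ref{lem:robust} applies to $(\eta_{\alpha,n})$ with constants independent of $\mathcal U$. A set that belongs to every non-principal ultrafilter is cofinite. So $\eta_{\alpha,n}$ satisfies \eqref{eq:uniform} for all large $n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to compute the limit along an arbitrary $\mathcal U$.

\textbf{Step 1:} \emph{For $\alpha\in\Pi$ the following are equivalent:}
$$\text{(i) }\alpha\in\Theta_\infty;\qquad
\text{(ii) }\lim_{\mathcal U}t_nh_{\rho_n}(\alpha)<\infty;\qquad
\text{(iii) }\gap_{\eta_\alpha^{ss}}\text{ is proper}.$$

Assume (i). By \eqref{eq:uniform}, $\rho_n$ is $\{\alpha\}$-Anosov for large $n$. Also, both $t_nh_{\rho_n}(\alpha)$ and $h_\infty(\alpha)$ are at most $\delta^{-1}\log\#S$. This gives (ii).

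Assume (ii). Then $h_{\rho_n}(\alpha)<1/2$ for some $n$, so $\Gamma$ is virtually free by Theorem \ref{thm:half}. Apply Proposition \ref{prop:lower} to $\eta_{\alpha,n}$ and $\Lambda^2\eta_{\alpha,n}$, with coefficients $2$ and $-1$. The representations $(\Lambda^2\eta_\alpha)^{ss}$ and $\Lambda^2(\eta_\alpha^{ss})$ are semisimple and have the same character, so they are conjugate. Hence $h(\gap_{\eta_\alpha^{ss}})<\infty$, which gives (iii).

Assume (iii). By Lemmas \ref{lem:robust} and \ref{lem:conjugate}, a conjugate of $(\eta_{\alpha,n})$ satisfies \eqref{eq:uniform}. The conjugation changes gaps by $O(t_n)$, so $\alpha(\kappa_\infty(\gamma))\geq\delta|\gamma|-O(1)$. This gives (i).

If $\alpha\notin\Theta_\infty$, then $h_\infty(\alpha)=\infty$, and the equivalence proves the theorem for $\alpha$. A root in $\Theta_\infty$ falls under case (2). In case (2) with $\Theta_\infty=\emptyset$, we have $\varphi\leq0$ on $\mathfrak a^+$ and all the exponents are infinite. It remains to treat case (2) with $\Theta_\infty\neq\emptyset$, and then $\Gamma$ is virtually free.

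\textbf{Step 2:} \emph{The upper bound.} Put
$$L_n=\varphi\circ\kappa\circ\rho_n/t_n,\qquad L=\varphi\circ\kappa_\infty,\qquad L^{ss}=\sum_\alpha\varphi_\alpha\log\|\eta_\alpha^{ss}\|.$$
Let $(L^*,\eta_\alpha^*)$ denote either $(L,\eta_\alpha)$ or $(L^{ss},\eta_\alpha^{ss})$. We claim that
\begin{equation}\label{eq:upper}
\max\Big\{\lim_{\mathcal U}h(L_n),\ h(L)\Big\}\leq h(L^*).
\end{equation}

Let $s>h(L^*)$. By Step 1, Lemma \ref{lem:robust} applies to $\eta_\alpha^*$ for each $\alpha\in\Theta_\infty$. Let $r$ and $K$ be constants that work for all these roots. Choose $k\geq r$ such that
$$e^{s|\varphi|K}\sum_{|\gamma|=k}e^{-sL^*(\gamma)}<\tfrac12.$$
Conjugate each $(\eta_{\alpha,n})$, for $\alpha\in\Pi$, so that its limit agrees with $\eta_\alpha^*$ to radius $k$. Let $L_n'$ be the resulting version of $L_n$. Then $|L_n-L_n'|$ is bounded uniformly in $n$ and $\gamma$.

We have $c\geq0$ always, and $\varphi_\alpha\leq0$ outside $\Theta_\infty$. So \eqref{eq:uniform} gives, for almost all $n$ and all geodesic pairs,
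\begin{equation}\label{eq:super}
L_n'(uv)\geq L_n'(u)+L_n'(v)-|\varphi|K.
\end{equation}
The sums $Y_n(j)=\sum_{|\gamma|=j}e^{-sL_n'(\gamma)}$ therefore satisfy $Y_n(j+k)\leq Y_n(j)/2$ for almost all $n$ and all $j$. Thus $\sum_jY_n(j)\leq2\sum_{j<k}Y_n(j)$. It follows that $\sum_\gamma e^{-sL_n(\gamma)}$ is bounded by a fixed constant for almost all $n$. Taking limits of finite partial sums gives the same bound for $L$. This proves \eqref{eq:upper}.

\textbf{Step 3:} \emph{Conclusion.} The two instances of \eqref{eq:upper} and Proposition \ref{prop:lower} give
$$h(L)\leq h(L^{ss})\leq\lim_{\mathcal U}h(L_n)\leq h(L).$$
Since $h(L_n)=t_nh_{\rho_n}(\varphi)$, the limit is $h_\infty(\varphi)$. It is positive because $\Gamma$ grows exponentially and $L(\gamma)=O(|\gamma|)$.
\end{proof}

\begin{rmk}\label{rmk:spectrum}
Let $\ell(\gamma)$ be the limit along $\mathcal U$ of the $t_n$-th root of the spectral radius of $\eta_n(\gamma)$. By Lemma \ref{lem:conjugate},
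$$|\operatorname{tr}\eta^{ss}(\gamma)|\leq\ell(\gamma)\leq\|\eta^{ss}(\gamma)\|.$$
The trace form is non-degenerate on the semisimple algebra spanned by $\eta^{ss}(\Gamma)$. So $\|\eta^{ss}(\gamma)\|\asymp\max_{f\in J}\ell(\gamma f)$ for every sufficiently large finite set $J\subset\Gamma$. By Steps 1 and 3, the set $\Theta_\infty$ and the limits in Theorem \ref{thm:main} are thus determined by the function $\lim_{\mathcal U}\lambda\circ\rho_n/t_n$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Keep the notation $L_n$, $L$. For large $n$, \eqref{eq:uniform} holds for every $\alpha\in\Theta_\infty$, and so $L_n$ satisfies \eqref{eq:super}. As $h(L)<\infty$, there is $l$ with $L(\gamma)\geq|\varphi|K+2$ for $|\gamma|=l$. Cutting geodesic words into blocks of length $l$ gives, for large $n$,
\begin{equation}\label{eq:linear}
L_n(\gamma)\geq|\gamma|/l-O(1).
\end{equation}

By Lemma \ref{lem:three} and \eqref{eq:uniform}, the right side of \eqref{eq:error} for $\rho_n$ satisfies
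$$|e^{\Delta_\alpha}-1|\leq3e^{(3K-\delta(k-1))t_n}.$$
Choose $k_0$ with $\delta k_0/2\geq3K+\delta+1$. For large $n$ and all $k\geq k_0$, we may then take $E_n=e^{-\delta kt_n/2}$ as the error per letter for the weight $\psi_n=\varphi\circ C_k$ of $\rho_n$. Applying \eqref{eq:linear} to paths that wind many times around a cycle gives $m(\psi_n)\geq t_n/l-E_n\geq1$. Lemma \ref{lem:compare} yields the first estimate, with $\delta/2$ in place of $\delta$.

The weights $\psi_n/t_n$ converge to the weight $\psi_\infty$ defined by $\kappa_\infty$. It has $m(\psi_\infty)\geq1/l$, and its error per letter with respect to $L$ is zero. Lemma \ref{lem:compare} gives $h_\infty(\varphi)=h^{(k)}_\infty(\varphi)$.

Finally, fix $k=k_0$ and put $\epsilon_n=E_n/t_n+\max|\psi_n/t_n-\psi_\infty|$. Then $\epsilon_n\to0$ and $|L_n(\gamma)-L(\gamma)|\leq\epsilon_n|\gamma|+O(1)$. Apply this and \eqref{eq:linear} to high powers of an element $\gamma$ of infinite order. We get
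$$\left|\frac{\varphi(\lambda(\rho_{n'}(\gamma)))/t_{n'}}{\varphi(\lambda(\rho_n(\gamma)))/t_n}-1\right|\leq l(\epsilon_n+\epsilon_{n'}).$$
Together with $t_nh_{\rho_n}(\varphi)\to h_\infty(\varphi)$, this proves the last claim.
\end{proof}

\section{Application to explicit families}\label{sec:examples}

We first obtain expansions for algebraic degenerations, and then construct the counterexample.

\subsection{Meromorphic families and convex projective structures}

Call a family $\rho_t:\Gamma\to SL_d(\RR)$ \emph{exponential} if its matrix entries are all finite sums $\sum a_ie^{b_it}$ with $a_i,b_i\in\RR$, or are all meromorphic functions of $z=e^{-t}$ near $z=0$. The following is a higher-rank counterpart of the expansions in \cite{LMPT}.

\begin{coro}\label{coro:rays}
An exponential family satisfies \eqref{eq:limit} at scale $t$, and $t\,h_{\rho_t}(\alpha)\to h_\infty(\alpha)$ for every simple root $\alpha$. If $\varphi\in\mathfrak a^*_{\Theta_\infty}$ and $h_\infty(\varphi)<\infty$, then
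$$h_{\rho_t}(\varphi)=t^{-1}H(t^{-1})+O(e^{-\delta t})$$
for some $\delta>0$ and some function $H$, analytic near $0$, with $H(0)=h_\infty(\varphi)$.
\end{coro}

\begin{proof}
Every minor of $\rho_t(\gamma)$ that is not identically zero has the form $ae^{bt}(1+O(e^{-\delta t}))$. So, for each $\gamma$, there are $\kappa_0(\gamma)$ and $\delta>0$ with
$$\kappa(\rho_t(\gamma))=t\kappa_\infty(\gamma)+\kappa_0(\gamma)+O(e^{-\delta t}).$$
Theorem \ref{thm:main} gives the first claim.

The constants $k_0$ and $\delta$ in Theorem \ref{thm:graph} do not depend on the sequence $t_n\to\infty$. So it suffices to expand $t\,h^{(k_0)}_{\rho_t}(\varphi)$. This is the exponent of a weight of the form $\psi_\infty+\psi_0/t+O(e^{-\delta t})$. Near $\psi_\infty$, the number $h(\psi)$ is the maximum of the exponents of the strongly connected components that contain a cycle. Each of these is analytic in $\psi$, by the Perron--Frobenius and implicit function theorems. The maximum of finitely many analytic germs in $1/t$ coincides with one of them for large $t$.
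\end{proof}

In the Fock--Goncharov coordinates on a pair of pants, the holonomy matrices have Laurent polynomial entries and monomial determinants; see \cite[Section 5]{LL}. So every affine ray in logarithmic coordinates is an exponential family. This includes the rays along which both triple ratios diverge, which are not treated in \cite{LL}.

In $SL_3(\RR)$, inversion exchanges the two simple roots, so $\Theta_\infty$ is either empty or equal to $\Pi$. Along every ray, therefore, one of two things happens. Either $t\,h_{\rho_t}(\alpha_1)\to\infty$, or $h_{\rho_t}(\varphi)$ has the above expansion for every non-zero $\varphi$ that is non-negative on $\mathfrak a^+$.

\subsection{A jump of the critical exponent}

We hide a long relation in one factor of a tensor product, and then perturb to an Anosov representation.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $F_2=\langle a,b\rangle$, and let $|w|_b$ count the letters $b^{\pm1}$ in a reduced word $w$. Fix $M>0$ and put $L(w)=|w|+M|w|_b$. The series $\sum_we^{-sL(w)}$ is bounded by
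$$\sum_{j\geq0}(2e^{-sM})^j\Big(\sum_{i\in\ZZ}e^{-s|i|}\Big)^{j+1}.$$
So $h(L)\to0$ as $M\to\infty$. Choose $M$ with $R\,h(L)\leq\frac12\log3$.

\textbf{Step 1:} \emph{Two representations.} Let
$$Z_a=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Z_b=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z_{x^{-1}}=-Z_x.$$
Define $\eta:F_2\to SL_2(\RR)$ on letters by $\eta(x)=\exp(tZ_x)$. Let $u_x$ be a unit vector fixed by $Z_x$, and let $I_x$ be the closed cone of vectors within angle $\pi/8$ of $u_x$.

As $t\to\infty$, both $e^{-t}\eta(x)$ and $e^{-t}Z_x\eta(x)$ tend to the orthogonal projection onto $u_x$. If $y\neq x^{-1}$, the lines of $u_x$ and $u_y$ make an angle at most $\pi/4$. So for large $t$, both $\eta(x)$ and $Z_x\eta(x)$ send $I_y\setminus\{0\}$ into $\pm\operatorname{int}I_x$, with the same sign. Also $\log\|\eta(w)\|=t|w|+O_w(1)$.

Let $n\geq3$, and let $SO_0(2,1)$ preserve the cone $Q=\{v\in\RR^3:v_0\geq\sqrt{v_1^2+v_2^2}\}$. Let $\zeta(a)$ be the rotation by $2\pi/n$ about the $v_0$-axis. Let $\zeta(b)$ be the boost with eigenvalues $e^{\pm Mt}$ on the vectors $p_\pm=(1,\pm1,0)/\sqrt2$. Then $e^{-Mt}\zeta(b^{\pm1})$ tends to the orthogonal projection onto $p_\pm$. For signs $\epsilon,\epsilon'$,
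$$\langle p_\epsilon,\zeta(a^j)p_{\epsilon'}\rangle=\tfrac12\big(1+\epsilon\epsilon'\cos(2\pi j/n)\big).$$
When $|j|<n/2$, this vanishes only if $j=0$ and $\epsilon=-\epsilon'$. So $\log\|\zeta(w)\|=Mt|w|_b+O_n(1)$ for reduced words with $|w|<n/2$.

Choose $t=t_n\geq n$ so large that the cone inclusions hold and both error terms are at most $t_n/n$ for $|w|<n/2$.

\textbf{Step 2:} \emph{The perturbation.} Let $N$ be the orthogonal projection of $\RR^3$ onto the $v_0$-axis. It sends $Q\setminus\{0\}$ into $\operatorname{int}Q$. Define $\rho^r:F_2\to SL_6(\RR)$ by
$$\rho^r(x)=(\eta(x)\otimes\zeta(x))\exp(rZ_x\otimes N),\qquad x=a,b.$$
The derivative of $\rho^r(x)$ at $r=0$ is $Z_x\eta(x)\otimes\zeta(x)N$ for $x=a,b$. It is $Z_x\eta(x)\otimes N\zeta(x)$ for $x=a^{-1},b^{-1}$.

Let $\mathcal C_x$ be the convex cone generated by the tensors $u\otimes v$ with $u\in I_x$ and $v\in Q$. It is linearly isomorphic to $Q\times Q$, and $u\otimes v$ is interior when $u$ and $v$ are.

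Let $y\neq x^{-1}$. Then $\rho^0(x)$ sends $\mathcal C_y$ into $\pm\mathcal C_x$, and the derivative sends $\mathcal C_y\setminus\{0\}$ into $\pm\operatorname{int}\mathcal C_x$, with the same sign. By compactness, so does $(\rho^r(x)-\rho^0(x))/r$ for small $r>0$. Hence so does $\rho^r(x)$.

By Birkhoff's theorem \cite{Bi}, these finitely many maps are strict contractions for the Hilbert metrics of the cones. So if $w$ ends with $x$, the angular diameter of $\rho^r(w)\mathcal C_x$ decays exponentially in $|w|$. Evaluating $\Lambda^2\rho^r(w)$ on the wedge products of a basis chosen in $\mathcal C_x$ shows that $\|\Lambda^2\rho^r(w)\|/\|\rho^r(w)\|^2$ also decays exponentially. Thus $\rho^r$ is $\{\alpha_1\}$-Anosov for all small $r>0$.

Let $\rho_n=\rho^r$ for such an $r$, chosen so small that the logarithms of the singular values of $\rho^r(w)$ and $\rho^0(w)$ differ by at most one for $|w|\leq2n^2+n$. The singular values of $\rho^0(w)$ are $\|\eta(w)\|^{\pm1}\|\zeta(w)\|^j$ with $j=0,\pm1$. So \eqref{eq:limit} holds, with $\omega_1\circ\kappa_\infty=L$. The function $L$ is additive along reduced words, and $h(\psi)$ is continuous in $\psi$. Hence $t_nh^{(k)}_{\rho_n}(\omega_1)\to h(L)$ for every $k$.

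\textbf{Step 3:} \emph{The jump.} Let $W$ be the set of elements $ga^ng^{-1}$, where $g$ is a reduced word of length $n^2$ ending in $b^{\pm1}$. There are $2\cdot3^{n^2-1}$ of them. They freely generate a semigroup, because the reduced form of a product whose first factor is $ga^ng^{-1}$ begins with $ga$.

Since $\zeta$ is trivial on $W$, we have $\log\|\rho_n(w)\|\leq(2n^2+n+1)t_n$ for $w\in W$. By submultiplicativity,
$$t_nh_{\rho_n}(\omega_1)\geq\frac{\log\#W}{2n^2+n+1}\longrightarrow\tfrac12\log3\geq R\,h(L).\qedhere$$
\end{proof}

\begin{rmk}
Step 3 also applies to the pairs $(\eta,\zeta)$ in $G=SL_2(\RR)\times SO_0(2,1)$. For large $M$, it shows that convergence fails for any given functional with two positive coefficients. So in this group, among the non-zero functionals that are non-negative on $\mathfrak a^+$, only the multiples of the simple roots satisfy Theorem \ref{thm:main} along every sequence.
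\end{rmk}

\begin{thebibliography}{GGKW}

\bibitem[BQ]{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem[Bi]{Bi} G. Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957).

\bibitem[BPS]{BPS} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).

\bibitem[CG]{CG} G. Courtois and A. Guilloux, \emph{Hausdorff dimension, diverging Schottky representations and the infinite dimensional hyperbolic space}, arXiv:2410.10266.

\bibitem[CP]{CP} M. Crochemore and D. Perrin, \emph{Two-way string-matching}, J. ACM 38 (1991).

\bibitem[DM]{DM} N.-B. Dang and V. Mehmeti, \emph{Variation of the Hausdorff dimension and degenerations of Schottky groups}, arXiv:2401.06107.

\bibitem[DK]{DK} P. Duarte and S. Klein, \emph{Lyapunov exponents of linear cocycles}, Atlantis Press, 2016.

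\bibitem[Fe]{Fe} D.-J. Feng, \emph{Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices}, Israel J. Math. 170 (2009).

\bibitem[GH]{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

\bibitem[GMT]{GMT} O. Glorieux, D. Monclair and N. Tholozan, \emph{Hausdorff dimension of limit sets for projective Anosov representations}, arXiv:1902.01844.

\bibitem[GS]{GS} M. Goldstein and W. Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. 154 (2001).

\bibitem[GGKW]{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017).

\bibitem[Ho]{Ho} Y. Hou, \emph{Accessible CAT$(-1)$ groups of critical exponent less than one}, arXiv:2609.00557.

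\bibitem[KLP]{KLP} M. Kapovich, B. Leeb and J. Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. 22 (2018).

\bibitem[LL]{LL} J. Lejtreger and J. Lema, \emph{On separated families of Anosov representations}, arXiv:2604.18994.

\bibitem[LMPT]{LMPT} J. Li, C. Matheus, W. Pan and Z. Tao, \emph{Selberg, Ihara and Berkovich}, arXiv:2412.20754.

\bibitem[LW]{LW} B. Liu and S. Wang, \emph{Actions on CAT$(-1)$ spaces with critical exponent less than 1}, arXiv:2608.18906.

\bibitem[Mc]{Mc} C. McMullen, \emph{Hausdorff dimension and conformal dynamics III: Computation of dimension}, Amer. J. Math. 120 (1998).

\bibitem[Mo]{Mo} I. D. Morris, \emph{An inequality for the matrix pressure function and applications}, Adv. Math. 302 (2016); arXiv:1507.00642.

\bibitem[Pa]{Pa} A. Parreau, \emph{Compactification d'espaces de repr\'esentations de groupes de type fini}, Math. Z. 272 (2012).

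\bibitem[PSW]{PSW} B. Pozzetti, A. Sambarino and A. Wienhard, \emph{Conformality for a robust class of non-conformal attractors}, J. Reine Angew. Math. 774 (2021); arXiv:1902.01303.

\end{thebibliography}

\end{document}
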